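\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mset}[1]{\{\!\!\{\,#1\,\}\!\!\}}
\newcommand{\sub}[2]{\mathrm{sub}(#1,#2)}
\newcommand{\cclass}[1]{\mathcal{C}(#1)}
\newcommand{\rclass}[1]{\mathcal{R}(#1)}

\title{On Color Refinement Invariance:\\
A Short Proof for Subgraph Counts\\ and Subgraph Occurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Color refinement is the one-dimensional case of the Weisfeiler-Leman
algorithm. Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky determined the
subgraphs that it can count and those that it can detect. Apart from
isolated vertices, it counts only the stars and $2K_2$, and it detects
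just three more patterns: $P_3+P_2$, $P_3+2P_2$, and $2P_3$. We give a
short proof of the whole classification from first principles. It needs
neither the identification of graphs by color refinement nor regular
graphs of large girth. It also shows that two refinement rounds detect
every pattern that can be detected at all.
\end{abstract}

\section{Introduction}

\emph{Color refinement} sorts the vertices of a graph by degree and then
repeatedly separates vertices that see different colors among their
neighbors. It was used by Morgan \cite{Morgan65} to encode chemical
structures, and it is the first level of the hierarchy of isomorphism
tests named after Weisfeiler and Leman \cite{WLe68}. The test is
incomplete; for instance, it gives the same output on a hexagon as on two
triangles. We write $G\equiv H$ if it does not tell $G$ from $H$, and
ask what such graphs must have in common.

F\"urer \cite{Fuerer17} considered this question for subgraph counts in
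dimension two. Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky \cite{AFKV}
introduced two classes of patterns, $\cclass k$ and $\rclass k$, for each
dimension $k$. We need them only for $k=1$. Let $\sub FG$ be the number
of copies of $F$ in $G$, induced or not.

\begin{definition}
A graph $F$ is in $\cclass1$ if $G\equiv H$ implies $\sub FG=\sub FH$.
It is in $\rclass1$ if $G\equiv H$ implies that $\sub FG$ and $\sub FH$
are both zero or both positive.
\end{definition}

The main result of \cite{AFKV}, stated below as Theorem~\ref{thm:main},
lists the members of both classes. Its counting part has since been
extended to all dimensions. Neuen \cite{Neuen24} proved that
$F\in\cclass k$ exactly when all homomorphic images of $F$ have treewidth
at most $k$; see also Lanzinger and Barcel\'o \cite{LanzingerB24}. This
does not determine $\rclass1$, since two different counts may both be
positive. Almost all the work in \cite{AFKV} on dimension one concerns
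$\rclass1$, and we know of no other proof of that part.

\subsection*{Our results}

We reprove the full theorem, with simpler arguments for both directions
of the description of $\rclass1$. No outside result is used.

\paragraph{\textit{Membership (deleting one vertex).}}
For each of the three exceptional forests $F$, the proof in \cite{AFKV}
lists the $F$-free graphs and shows that color refinement identifies
nearly all of them up to isomorphism. This takes an appendix of nine
lemmas, earlier theorems on forests, and an inspection of the graphs with
at most six vertices. We observe that much less is needed. Color
refinement knows the degree sequence of every vertex-deleted subgraph,
and one such sequence, or that of the graph itself, already certifies the
absence of $F$ in the nontrivial cases.

\paragraph{\textit{Non-membership (deleting one star).}}
The reduction to star forests in \cite{AFKV} excludes cycles by a theorem
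on random regular graphs, and then excludes $P_4$ by a covering
construction. We replace both steps by a comparison of the pattern with
$K_{d+1}$ and $K_{d,d}$, where $d$ is its maximum degree. This exposes a
star component, which we delete. The same deletion rule finishes the
classification, so the second derivation rule of \cite{AFKV} is not
needed.

\medskip

The two short arguments about $\cclass1$, the idea of deleting a star,
and several of the witness pairs come from \cite{AFKV}. We indicate these
debts where they occur.

\paragraph{Notation.}
Graphs are finite and simple. A graph $G$ has $v(G)$ vertices, $e(G)$
edges, and maximum degree $\Delta(G)$. The neighborhood of $u$ is $N(u)$,
and $N[u]=N(u)\cup\{u\}$. Disjoint unions are written $G+H$ and $mG$.
The path $P_n$ and the cycle $C_n$ have $n$ vertices. A \emph{star} is a
graph $K_{1,s}$ with $s\ge1$. The \emph{net} is a triangle with one
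pendant vertex attached at each corner. Containment always refers to
subgraphs, not necessarily induced, and $G$ is \emph{$F$-free} if it does
not contain~$F$.

\section{Color refinement invariance}

All vertices start with the same color $C^0$, and the later colors are
\[
C^{i+1}(u)=\bigl(C^i(u),\mset{C^i(w):w\in N(u)}\bigr),
\]
where double braces enclose a multiset. We write $G\sim_iH$ if each value
of $C^i$ occurs equally often in $G$ and $H$, and $G\equiv H$ if this
holds for all $i$. Thus $G\sim_1H$ says that the degree sequences agree.
The color $C^2(u)$ carries the same information as the multiset of
degrees of the neighbors of $u$, which we call the \emph{profile} of $u$.
Colors are computed within components, so $G\equiv H$ implies
$G+X\equiv H+X$ for every graph~$X$.

\begin{lemma}\label{lem:labels}
Let the vertices of $G$ and $H$ be labeled so that each label occurs
equally often in the two graphs. Suppose that, throughout $G+H$, the
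label of $u$ determines the multiset of labels on $N(u)$. Then
$G\equiv H$. In particular, this holds for regular graphs of equal order
and degree.
\end{lemma}

\begin{proof}
By induction on $i$, the label of $u$ determines $C^i(u)$.
\end{proof}

Edgeless patterns lie trivially in both classes. Adding isolated vertices
to a pattern does not affect membership. Indeed, if $F$ has no isolated
vertices and $v(G)\ge v(F)$, then
\[
\sub{F+sK_1}G=\binom{v(G)-v(F)}{s}\,\sub FG .
\]
The binomial factor is the same for equivalent graphs, and we can make it
nonzero, without changing the counts of $F$, by adding $s$ isolated
vertices to both graphs. From now on, patterns are nonempty and have no
isolated vertices.

\begin{theorem}[Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky \cite{AFKV}]
\label{thm:main}
Let $F$ be a pattern without isolated vertices.
\begin{enumerate}[\bf 1.]
\item
$F\in\cclass1$ if and only if $F$ is a star or $2K_2$.
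\item
$F\in\rclass1$ if and only if $F$ is a star, $2K_2$, or one of
\begin{equation}\label{eq:forests}
P_3+P_2,\qquad P_3+2P_2,\qquad 2P_3 .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent
We take the four implications in turn. The first two are treated as
in~\cite{AFKV}.

\subsection{Membership in \texorpdfstring{$\cclass1$}{C(1)}}\label{s:inC}

The degree sequence of $G$ determines $\sub{K_{1,1}}G=e(G)$, as well as
\begin{equation}\label{eq:counts}
\begin{aligned}
\sub{K_{1,s}}G&=\sum_{u\in V(G)}\binom{\deg u}{s}\qquad(s\ge2),\\
\sub{2K_2}G&=\binom{e(G)}2-\sub{K_{1,2}}G .
\end{aligned}
\end{equation}
Hence the stars and $2K_2$ lie in $\cclass1$, and so also in $\rclass1$.

\subsection{Non-membership in \texorpdfstring{$\cclass1$}{C(1)}}

Since $\cclass1\subseteq\rclass1$, Section~\ref{s:notR} will exclude all
other patterns except the forests \eqref{eq:forests}. For these we use
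$C_6\equiv2C_3$ and $C_7\equiv C_3+C_4$. Choosing a copy of $P_3$ first
and the rest of the forest afterwards, we get
\begin{align*}
\sub{P_3+P_2}{C_6}&=6\cdot2, & \sub{P_3+P_2}{2C_3}&=6\cdot3,\\
\sub{P_3+2P_2}{C_7}&=7\cdot1, & \sub{P_3+2P_2}{C_3+C_4}&=3\cdot2,\\
\sub{2P_3}{C_6}&=6\cdot1/2, & \sub{2P_3}{2C_3}&=6\cdot3/2 .
\end{align*}

\subsection{Membership in \texorpdfstring{$\rclass1$}{R(1)}}\label{s:inR}

Beyond degree sequences, we need only the following about color
refinement.

\begin{lemma}\label{lem:delete}
Suppose that $G\sim_2H$.
\begin{enumerate}[\bf 1.]
\item
The relation $\sim_2$ still holds after all components $K_1$, or all
components $K_2$, are removed from both graphs.
\item
For every vertex $u$ of $H$ there is a vertex $u^*$ of $G$ such that
$H-u$ and $G-u^*$ have the same degree sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} The removed vertices are exactly those with empty profile, or
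with profile $\mset1$, respectively. No other profile changes.

\textit{2.} Take $u^*$ with the same profile as $u$. Deleting a vertex
removes its degree from the degree sequence and lowers by one the entries
listed in its profile.
\end{proof}

The next lemma provides the vertex to delete. Its statement can be read
off the lists of $F$-free graphs in \cite[Appendix~A]{AFKV}. We prove it
directly, without producing these lists.

\begin{lemma}\label{lem:vertex}\hfill
\begin{enumerate}[\bf 1.]
\item
Let $H$ be $(P_3+kP_2)$-free, with no isolated vertices, $v(H)\ge2k+3$,
and $\Delta(H)\ge2$. If $k=1$, then $H$ is $2K_2$-free. If $k=2$, then
$H-u$ is $2K_2$-free for some vertex~$u$.
\item
Let $H$ be $2P_3$-free, with no components $K_1$ or $K_2$ and with
$v(H)\ge6$. Then $H-u$ is $P_3$-free for some vertex $u$, or $H$ is the
net.
\end{enumerate}
\end{lemma}

Let us first deduce that the forests \eqref{eq:forests} lie in
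$\rclass1$. Let $F$ be one of them, let $G\sim_2H$, and let $H$ be
$F$-free. We show that $G$ is $F$-free.

For $F=P_3+kP_2$, remove the isolated vertices from both graphs, as
Lemma~\ref{lem:delete}.1 allows. If $v(H)<2k+3$ or $\Delta(H)\le1$, the
same holds for $G$, and we are done. Otherwise Lemma~\ref{lem:vertex}.1
applies. By \eqref{eq:counts} and Lemma~\ref{lem:delete}.2, its
conclusion passes from $H$ to $G$. Hence $G$ has no $k+1$ disjoint edges,
and so it is $F$-free.

For $F=2P_3$, remove the components $K_1$ and $K_2$ from both graphs. We
may assume $v(G)=v(H)\ge6$, so Lemma~\ref{lem:vertex}.2 applies. If $H-u$
is $P_3$-free, then so is $G-u^*$, and all copies of $P_3$ in $G$ meet at
$u^*$. If $H$ is the net, then $G$ has degrees $3,3,3,1,1,1$. Each vertex
of degree $3$ needs a pendant neighbor, and therefore has exactly one.
These three vertices then form a triangle, and $G\cong H$.

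\begin{proof}[Proof of Lemma \ref{lem:vertex}]
\textit{1.} Let $M$ be a maximum matching, and suppose that $|M|>k$. If
some vertex is not covered by $M$, it has a covered neighbor and extends
one edge of $M$ to a $P_3$. If all vertices are covered, then
$|M|\ge k+2$, and an edge outside $M$, which exists as $\Delta(H)\ge2$,
gives a $P_3$ meeting only two edges of $M$. In both cases $k$ edges of
$M$ avoid this $P_3$, a contradiction. So $|M|\le k$, which settles
$k=1$.

Let $k=2$. At least three vertices are uncovered. They are pairwise
nonadjacent and not isolated, so two of them, $x$ and $y$, have neighbors
on the same edge $uv\in M$. Say $x$ is adjacent to $u$. Since $uv$ cannot
be traded for two edges, $y$ is not adjacent to $v$. Hence $y$ is
adjacent to $u$, and for the same reason $x$ is not adjacent to $v$. Thus
$v,x,y$ are pairwise nonadjacent neighbors of $u$. Two disjoint edges of
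$H-u$ would miss one of them, and its edge to $u$ would complete a
matching of size three.

\smallskip

\textit{2.} Every component of $H$ contains $P_3$, so $H$ is connected.

We claim that $H$ has no $4$-cycle $Z$. Otherwise, by connectivity, we
can choose $x\notin Z$ with a neighbor $z\in Z$, and then a sixth vertex
$y$ with a neighbor in $Z\cup\{x\}$. If $y$ is adjacent to $x$ or $z$,
then $\{x,y,z\}$ and $Z-z$ each carry a $P_3$. If not, $y$ has a neighbor
$z'\ne z$ on $Z$. One of the two perfect matchings of $Z$ puts $z$ and
$z'$ on different edges, and $x$ and $y$ extend these edges to $2P_3$.
This proves the claim.

A path or cycle on at least six vertices contains $2P_3$, so some vertex
$u$ has degree at least $3$. Suppose that $H-u$ contains a copy $Q$ of
$P_3$. Then $u$ has at most one neighbor outside $Q$ and, by the claim,
is adjacent to at most one end of $Q$. So we can write $Q=wvv'$ and
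$N(u)=\{w,v,u'\}$ with $u'\notin Q$.

No sixth vertex is adjacent to $u$ or $u'$, as this would give a $P_3$
disjoint from $wvv'$. Likewise, the path $wuu'$ shows that none is
adjacent to $v$ or $v'$. Hence there is a sixth vertex $w'$ adjacent to
$w$, and the triangle $uvw$ with the edges $uu',vv',ww'$ is a net. By the
symmetry of the net, the same argument shows that no seventh vertex is
adjacent to it. Finally, any further edge is, up to symmetry, $u'v'$ or
$u'v$, and it would close the $4$-cycle $u'uvv'$ or $u'uwv$. So $H$ is
the net.
\end{proof}

\subsection{Non-membership in \texorpdfstring{$\rclass1$}{R(1)}}\label{s:notR}

The following rule appears for star forests in
\cite[Lemma~2.9]{AFKV}. It holds for all patterns, and this lets us use
it already in the reduction to star forests.

\begin{lemma}[Deletion rule]\label{lem:rule}
If $S$ is a star and $F+S\in\rclass1$, then $F\in\rclass1$.
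\end{lemma}

\begin{proof}
Since $G\equiv H$ implies $G+S\equiv H+S$, it suffices to show that a
graph $X$ contains $F$ if and only if $X+S$ contains $F+S$. The forward
direction is clear. Conversely, embed $F+S$ in $X+S$. A star has no two
disjoint edges, so at most one component of the pattern lands outside
$X$. If no component of $F$ does so, we are done. If a component $T$ of
$F$ does, then $S$ contains $T$, and the image of $S$ lies in $X$. We
move $T$ into that image and obtain a copy of $F$ in~$X$.
\end{proof}

\begin{lemma}\label{lem:stars}
Every component of a pattern $F\in\rclass1$ is a star.
\end{lemma}

\begin{proof}
Let $d=\Delta(F)$. As K\"onig \cite{Koenig36} observed, $F$ is contained
in a $d$-regular graph $R$: take two copies of the graph, join each
vertex of degree less than $d$ to its twin, and repeat until the minimum
degree reaches $d$. For every $d$-regular graph $X$ we have
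$v(X)\,R\equiv v(R)\,X$. The first graph contains $F$, hence so does the
second. Thus $X$ contains each component of~$F$.

Let $T$ be a component with a vertex of degree $d$. The choice
$X=K_{d+1}$ shows that $T$ consists only of this vertex and its
neighbors. The choice $X=K_{d,d}$ shows that $T$ has no triangle. So
$T=K_{1,d}$. If $F\ne T$, delete $T$ by Lemma~\ref{lem:rule} and use
induction.
\end{proof}

In the next proof, the pairs for $b=1$, for $(a,b)=(3,2)$, and for $3P_2$
are those of \cite[Lemma~2.8]{AFKV}. We extend the second of them to all
$b\ge2$. Enlarging stars by pendant vertices is also an idea
from~\cite{AFKV}.

\begin{lemma}[Basic star forests]\label{lem:basic}
The following patterns are not in $\rclass1$:
\begin{enumerate}[\bf 1.]
\item $K_{1,a}+K_{1,b}$, where $a\ge3$ and $a\ge b\ge1$;
\item $3P_2$, $2P_3+P_2$, and $3P_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
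In each case we give graphs $G\equiv H$ of which only $G$ contains the
pattern.

\textit{1.} For $b=1$, let $G$ be two copies of $K_a$ joined by a perfect
matching, and let $H=K_{a,a}$. Both are $a$-regular of order $2a$.
Deleting the vertices of a copy of $K_{1,a}$ leaves $a-1\ge2$ vertices,
which form a clique in $G$ and an independent set in~$H$.

For $b\ge2$, we build $G$ from $2C_4$ and $H$ from $C_8$ by the same
steps. Label the vertices along each cycle periodically by $0,1,2,3$.
Join the two vertices labeled $0$. If $a=b$, also join the two labeled
$2$. Then attach pendant vertices until the vertices labeled $0$ have
degree $a$ and those labeled $2$ have degree $b$. Label the pendant
vertices $0'$ and $2'$ accordingly. Lemma~\ref{lem:labels} gives
$G\equiv H$.

In $G$, take the vertex $x$ labeled $0$ on one $4$-cycle and the vertex
$y$ labeled $2$ on the other. The sets $N[x]$ and $N[y]$ are disjoint, so
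$G$ contains the pattern.

In $H$, the center $x$ of a copy of $K_{1,a}$ has label $0$, or possibly
$2$ if $a=b$. In the latter case the two labels are symmetric, so assume
that the label is $0$. The star occupies all of $N[x]$. This set includes
both vertices labeled $0$ and a neighbor of each vertex labeled $2$. In
$H-N[x]$, the vertices labeled $2$ therefore have degree $b-1$, and all
others have degree at most $1$. No $K_{1,b}$ remains.

\smallskip

\textit{2.} Take $(G,H)=(C_6,2C_3)$, $(C_8,2C_4)$, and $(C_9,C_4+C_5)$,
respectively. The three paths of the pattern fit one after another along
$G$, but no component of $H$ has enough vertices for two of them.
\end{proof}

Now let $F\in\rclass1$. By Lemma~\ref{lem:stars} its components are
stars, and by Lemma~\ref{lem:rule} every nonempty union of them lies in
$\rclass1$. Suppose that $F$ is not a single star. Then
Lemma~\ref{lem:basic}.1 gives $F=pP_3+qP_2$ with $p+q\ge2$. If $p+q=2$,
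then $F$ is $2K_2$, $P_3+P_2$, or $2P_3$. If $p+q\ge3$, then
Lemma~\ref{lem:basic}.2 forces $q\le2$ and $p\le1$, so $F=P_3+2P_2$.
Theorem~\ref{thm:main} is proved.

\section{Concluding discussion}

Sections \ref{s:inC} and \ref{s:inR} use only the relation $\sim_2$.
Hence both classes stay the same if color refinement is stopped after
two rounds. For the stars, $2K_2$, and $P_3+P_2$, the arguments use only
the degree sequence, so one round is enough.

The two remaining patterns need the second round. The graph $2P_3$ has
the same degrees as the $2P_3$-free graph $P_4+P_2$. If $T$ is $K_{1,3}$
with one edge subdivided, then $T+P_2$ contains $P_3+2P_2$ and has the
same degrees as $K_{1,3}+P_3$, which has no three disjoint edges.

The proof of Lemma~\ref{lem:stars} depends on the equivalence of all
regular graphs of a given order and degree. This fails in dimension two,
so the argument does not carry over to~$\rclass2$.

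\end{document}
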